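\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Multicritical breaking of time-reversal symmetry in Fermi gases with resonant dipole-dipole interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean-field theory of a dipolar Fermi gas near a multichannel resonance is analyzed for an arbitrary number of partial waves, at zero and finite temperature. Exactly on resonance the gas is an isotropic unitary superfluid. We prove that time-reversal symmetry is generically broken immediately next to this point, and that one quadratic form decides on which side. The resonance is a multicritical point whose order is set by the highest resonant partial wave $l_{\max}$. The phase difference of the gap across the Fermi sphere grows with the detuning $t$ as $|t|^{1/(2l_{\max}-2)}$, and the singular free energy as $|t|^{l_{\max}/(l_{\max}-1)}$. For axial pairing the amplitudes are found in closed form. In the $s$--$d$ model, whose symmetry breaking was previously found numerically, a broken ground state occurs for every ratio of the scattering lengths.
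\end{abstract}

\maketitle

{\em Introduction}. --- Degenerate gases of polar molecules~\cite{demarco,schindewolf} and the control of their scattering resonances~\cite{chen} have brought strongly coupled dipolar fermions within experimental reach. At weak coupling, the dipole-dipole interaction (DDI) favors $p$-wave pairing~\cite{you,baranov}. In two-species gases it can also mix singlet and triplet pairs into a state that breaks time-reversal symmetry (TRS)~\cite{wu}.

At strong coupling the DDI produces shape resonances which involve several partial waves~\cite{blume}. Shi, Zou, Hu, Sun, and Yi~\cite{shi} described such a multichannel resonance (MCR) by a matrix of scattering lengths. Keeping the $s$ and $d_{z^2}$ waves, they solved the gap equations numerically for $a_{00}/a_{02}=\pm1$. They found different molecular condensates on the two sides and broken TRS near the resonance. Mulkerin, Liu, and Hu~\cite{mulkerin} computed further sweeps and the collective modes of the same model. Qi, Shi, and Zhai~\cite{qi} instead used a regularized dipolar potential and found nearly isotropic pairing at low density. These studies do not determine analytically where the broken phase of an MCR begins, whether it always exists, or what happens when more waves are resonant.

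In this Letter, we answer these questions for the separable interaction of Ref.~\cite{shi}, with any number of channels and any magnetic quantum numbers. We show that the resonance is itself a phase boundary and derive a criterion for the side on which TRS is broken. We then obtain the critical behavior. The usual square-root onset is special to $l_{\max}=2$: each further partial wave raises the order of the critical point, with no additional tuning. Finally, we treat the molecular limit and identify a signature in rf spectroscopy. All statements concern global minima of the homogeneous mean-field free energy.

{\em Model}. --- We consider a balanced two-species gas with singlet pairing, in units $\hbar=k_B=2M=k_F=1$. Brackets $\langle\cdot\rangle$ denote the average over directions $\hat{\mathbf k}$, and $\|\cdot\|$ is the maximum norm. The resonant channels span a real space $V$ of spherical harmonics with even $l\le l_{\max}=2n$, where $n\ge1$. We assume that $V$ contains the $s$ wave and has dimension $N\ge2$, and we write $\Pi$ for the projector onto it. Two cases are of particular interest. The full space contains all $m$. The axial space contains only $m=0$ and has the orthonormal basis $e_l=\sqrt{2l+1}\,P_l(\cos\theta)$. It consists of the polynomials of degree at most $n$ in $u=\cos^2\theta$.

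The scattering lengths form a real symmetric operator ${\cal A}$ on $V$, with eigenvalues $\lambda_j$. Following Ref.~\cite{shi}, each eigenchannel is given a separable interaction of strength $U_j$, where $U_j^{-1}+\int d^3k\,M/[(2\pi)^3k^2]=M/(4\pi\lambda_j)$. An MCR is described by
\begin{equation}
{\cal A}^{-1}=tC,
\end{equation}
where $t$ is the detuning and $C$ is real symmetric. Background scattering lengths make $C$ depend continuously on $t$. This is allowed in results (A) and (B) below, whose hypotheses are strict inequalities imposed at $t=0$. The minimal model of Ref.~\cite{shi} is the axial case $n=1$ with
\begin{equation}
t=\frac1{a_{02}},\qquad
C=-\begin{pmatrix}0&1\\1&y\end{pmatrix},\qquad y=\frac{a_{00}}{a_{02}}.
\label{minimal}
\end{equation}

{\em Effective free energy}. --- The gap $\Delta(\hat{\mathbf k})$ is a complex combination of functions in $V$. It preserves TRS if and only if it is real up to a global phase. With $\xi=k^2-\mu$ and $E=\sqrt{\xi^2+s}$, we define
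\begin{equation}
F(s,\mu)=\frac4\pi\int_0^\infty\! dk\,k^2\Big[\xi-2T\ln\Big(2\cosh\frac E{2T}\Big)+\frac s{2k^2}\Big]
\nonumber
\end{equation}
and
\begin{equation}
g(s,\mu)=\partial_sF=\frac2\pi\int_0^\infty\! dk\Big[1-\frac{k^2}{E}\tanh\frac E{2T}\Big].
\end{equation}
At fixed density, $8\pi$ times the free-energy density is
\begin{align}
f[\Delta]&=G[|\Delta|^2]-t\langle\Delta^*C\Delta\rangle,\label{f}\\
G[Q]&=\max_\mu\big\{\langle F(Q,\mu)\rangle+\nu\mu\big\},\qquad\nu=\frac8{3\pi}.\nonumber
\end{align}
Its stationary points satisfy
\begin{equation}
\Pi[r\Delta]=tC\Delta,\qquad-\langle\partial_\mu F\rangle=\nu,
\label{gap}
\end{equation}
with $r(\hat{\mathbf k})=g(|\Delta(\hat{\mathbf k})|^2,\mu)$. At $T=0$ these are the gap and density equations of Ref.~\cite{shi}, and $f/8\pi$ is the energy density used there to rank their solutions. The equilibrium state is therefore the global minimizer of $f$.

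Since $\tanh(E/2T)/E$ decreases with $E$, the function $F$ is strictly convex in $s$. It is concave in $\mu$, and $-\partial_\mu F$ grows from $0$ to $\infty$. Hence the maximizing $\mu$ is unique and $G$ is strictly convex. For $s>0$, $F$ is smooth with $F_{ss}>0>F_{\mu\mu}$, where subscripts denote derivatives. Moreover $F/s\to\infty$ as $s\to\infty$, so minimizers exist and are bounded for bounded $t$.

To each solution $\Delta_*$ of Eq.~(\ref{gap}) with bounded $r$ we attach the real symmetric operator
\begin{equation}
{\cal S}=\Pi\, r\,\Pi-tC,\qquad{\cal S}\Delta_*=0.
\end{equation}
It provides two tests.

(i) A real minimizer without zeros must have ${\cal S}\ge0$. Indeed, adding $i\eta\varphi$ with real $\varphi\in V$ changes $f$ by $\eta^2\langle\varphi{\cal S}\varphi\rangle+O(\eta^4)$.

(ii) If $\Delta_*\ne0$ and ${\cal S}$ has at most one nonpositive eigenvalue, then $\Delta_*$ is real and is the only minimizer, both up to a phase. To see this, bound $G[|\Delta|^2]$ from below by fixing $\mu$ at its value for $\Delta_*$, and replace $F$ by its tangent in $s$. This gives
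\begin{equation}
f[\Delta]-f[\Delta_*]\ge\langle\Delta^*{\cal S}\Delta\rangle,
\end{equation}
with equality only if $|\Delta|=|\Delta_*|$. By hypothesis ${\cal S}\ge0$, and its kernel is spanned by one real function. The claim follows.

Test (i) is the familiar phase instability of multiband superconductors~\cite{stanev,marciani}. Test (ii) is a finite-channel form of a positivity argument used in the mathematical BCS theory~\cite{hainzl,deuchert}.

{\em Superfluid at the resonance}. --- Throughout, $T$ is below the mean-field critical temperature of the $s$-wave unitary gas~\cite{sademelo}. This means that the equations $g=0$ and $-F_\mu=\nu$ have a solution $(s_0,\mu_0)$ with $s_0>0$. At $T=0$, $\mu_0\simeq0.5906$ and $\sqrt{s_0}\simeq0.6864$~\cite{giorgini}. Convexity gives
\begin{equation}
G[Q]\ge\langle F(Q,\mu_0)\rangle+\nu\mu_0\ge G[s_0]\equiv f_0,
\end{equation}
with equality only for $Q\equiv s_0$. Thus the modulus of the gap is constant at $t=0$. A preference for a flat gap was noted for single partial waves by Ho and Diener~\cite{ho}. What matters here is how strongly a flat modulus constrains the phase.

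We write $\Delta=\sqrt{s_0}\,\psi$ and $q=|\psi|^2-1$. For small $\|q\|$ and any two directions, we claim that
\begin{equation}
|\psi(\hat{\mathbf k})-\psi(\hat{\mathbf k}')|\le K_n\|q\|^{1/2n},
\label{rigid}
\end{equation}
where $K_n$ depends only on $n$. The case $q=0$ is classical~\cite{wood}.

To prove Eq.~(\ref{rigid}), parametrize a great circle through both directions by an angle $\phi$ and put $z=e^{2i\phi}$. On this circle $\psi=p(z)=\sum_{|j|\le n}p_jz^j$. The Laurent polynomial $p(z)\,p(1/z^*)^*-1$ equals $q$ on $|z|=1$, so its $4n+1$ coefficients are bounded by $\|q\|$. Let $R=[2(4n+1)\|q\|]^{-1/2n}$, or let $R$ be arbitrarily large if $q=0$. For $1/R\le|z|\le R$ this Laurent polynomial has modulus at most $1/2$, so $p$ has no zeros there. Consequently
\begin{equation}
p(z)=p_*z^w\prod_j(1-\alpha_jz)\prod_j(1-\alpha_j'/z),
\nonumber
\end{equation}
with at most $2n$ factors and $|\alpha_j|,|\alpha_j'|<1/R$. The winding number $w$ vanishes, because $\psi$ has no zero on the sphere and the circle is contractible. Hence $p=p_*[1+O(1/R)]$ on $|z|=1$, which proves Eq.~(\ref{rigid}).

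It follows that {\em at $t=0$ the only equilibrium state is the isotropic unitary superfluid}, for any $V$. By compactness, all minimizers approach it, up to a phase, as $t\to0$. The same holds for minimizers among real functions.

{\em Many-body physics across an MCR}. --- Let $b=C1\in V$ be the image of the constant function, and define
\begin{equation}
L(\psi)=\langle\psi^*C\psi\rangle-\langle b|\psi|^2\rangle.
\label{L}
\end{equation}
This form is unchanged when a constant is added to $\psi$. It plays the role of a Josephson energy between different directions on the Fermi sphere. Our first result holds for all sufficiently small $t\neq0$ of a given sign.

(A) {\em If $tL(\varphi)>0$ for some real $\varphi\in V$, every equilibrium state breaks TRS. If $tL(\varphi)<0$ for all nonconstant real $\varphi\in V$, the equilibrium state is real and unique up to a phase.}

To derive this, consider a minimizer among real functions. It solves Eq.~(\ref{gap}), since $f$ is even in ${\rm Im}\,\Delta$. Write it as $\Delta=D(1+\zeta)$ with $\langle\zeta\rangle=0$. As $t\to0$ we have $D^2\to s_0$, $\zeta\to0$, and $\mu\to\mu_0$. We expand
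\begin{equation}
r=r_0+\kappa\zeta+\tfrac12\kappa_2\zeta^2+O(\|\zeta\|^3),
\label{r}
\end{equation}
where $r_0=g(D^2,\mu)\to0$, $\kappa=D\partial_Dg$, and $\kappa_2=D^2\partial_D^2g$. Here $\kappa\to2\chi$, with
\begin{equation}
\chi=s_0F_{ss}(s_0,\mu_0)>0.
\end{equation}
In terms of $\epsilon=|r_0|+\|\zeta\|\to0$, the gap equation reads $r_0+\kappa\zeta=tb+O(\epsilon^2+|t|\epsilon)$. The two terms on the left are orthogonal, so $\epsilon=O(t)$ and $r=tb+O(t^2)$. Therefore
\begin{equation}
\langle\varphi{\cal S}\varphi\rangle=-tL(\varphi)+O(t^2)\langle\varphi^2\rangle.
\end{equation}
In the first case of (A), test (i) excludes a real global minimizer. In the second case, ${\cal S}$ is positive on the $N-1$ dimensions orthogonal to the constants, and test (ii) applies. This proves (A).

Changing the sign of $t$ reverses the sign of $tL$. Thus TRS is broken on at least one side unless $L\equiv0$. This exception requires $C=\Pi b\Pi$, which has codimension $N(N-1)/2$. If $L$ is indefinite, TRS is broken on both sides but not at the resonance itself.

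The criterion is easy to evaluate. The identity
\begin{equation}
e_2^2=1+\frac{2\sqrt5}7e_2+\frac67e_4
\label{e2}
\end{equation}
gives, for the axial space with any $n$,
\begin{equation}
\Lambda\equiv L(e_2)=C_{22}-C_{00}-\frac{2\sqrt5}7C_{02}-\frac67C_{04},
\label{Lambda}
\end{equation}
where $C_{ll'}=\langle e_lCe_{l'}\rangle$ and the last term is absent for $n=1$. Also $L(u)=4\Lambda/45$.

As an example, add a $g$ wave to the minimal model, with $y\ne0$, ${\cal A}_{24}=-xa_{02}$, and ${\cal A}_{04}={\cal A}_{44}=0$. Inversion gives $C_{00}=1/y$, $C_{04}=-1/(xy)$, $C_{44}=1/(x^2y)$, and $C_{02}=C_{22}=0$. Then $y\Lambda=6/(7x)-1$ and $yL(e_4)=x^{-2}-1+\langle e_4^3\rangle/x$. Since $|\langle e_4^3\rangle|\le3$, these have opposite signs for $-1/4\le x<0$. Both sides of the resonance then break TRS.

{\em Critical behavior in the resonance regime}. --- We measure the symmetry breaking by $\Theta$, the largest phase difference of $\Delta$ between two directions. Maximizing over $\mu$ near $\mu_0$ yields
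\begin{align}
G[s_0(1+q)]&=f_0+\tfrac12s_0{\cal K}(q)+O(\|q\|^3),\nonumber\\
{\cal K}(q)&=\chi\langle q^2\rangle+\chi'\langle q\rangle^2,
\end{align}
where $\chi'=s_0F_{s\mu}^2/|F_{\mu\mu}|\ge0$ is evaluated at $(s_0,\mu_0)$. Define $\tilde b\in V$ by $\chi\tilde b+\chi'\langle\tilde b\rangle=b$, and put
\begin{equation}
f_{\rm reg}=f_0-s_0\big[t\langle b\rangle+\tfrac12t^2\langle b\tilde b\rangle\big].
\nonumber
\end{equation}
Inserting Eq.~(\ref{L}) into Eq.~(\ref{f}) and completing the square, we find
\begin{equation}
\frac{f-f_{\rm reg}}{s_0}=\tfrac12{\cal K}(q-t\tilde b)-tL(\psi)+O(\|q\|^3).
\label{master}
\end{equation}
Below we use the abbreviations
\begin{equation}
\tau=|t|^{1/(4n-2)},\quad\sigma=\sin\frac\pi{2n},\quad c_n=2^{4n}\binom{8n}{4n}^{-1}.
\nonumber
\end{equation}
The polynomial $\hat P=c_nP_{4n}(\cos\theta)$ is monic of degree $2n$ in $u$, and $\langle\hat P^2\rangle=c_n^2/(8n+1)$. Our second result concerns the limit $t\to0$ from a given side.

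(B) {\em Suppose that $tL(h)>0$ for a real $l=2$ harmonic $h$, and that $h,\dots,h^n\in V$, as is automatic in the full and axial spaces. Then every equilibrium state satisfies}
\begin{equation}
\Theta\asymp|t|^{1/(4n-2)},\qquad f_{\rm reg}-f\asymp|t|^{2n/(2n-1)},
\label{exponents}
\end{equation}
{\em where $\asymp$ means upper and lower bounds by positive constant multiples. In the axial space the hypothesis is $t\Lambda>0$, and, up to a global phase,}
\begin{align}
\Delta&=\sqrt{s_0}\,\exp[\pm i\Theta\cos^2\theta+o(\tau)],\label{phase}\\
|\Delta|^2/s_0&=1+t\tilde b+(\sigma\Theta)^{2n}\hat P+o(\tau^{2n}),\label{modulus}\\
\Theta^{4n-2}&=\frac{4(8n+1)}{45\,n\,c_n^2\,\sigma^{4n}}\,\frac{t\Lambda}\chi\,[1+o(1)],\label{amplitude}\\
f-f_{\rm reg}&=-\frac{4s_0}{45}\Big(1-\frac1{2n}\Big)t\Lambda\Theta^2\,[1+o(1)].\label{energy}
\end{align}

We first prove Eq.~(\ref{exponents}). The trial state is built from the maximally flat polynomial of filter theory~\cite{butterworth},
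\begin{equation}
W(v)=\prod_{j=1}^n(1-\omega_jv),\qquad\omega_j=e^{i\pi(2j-1)/2n}.
\end{equation}
For real $v$ it obeys $|W|^2=1+v^{2n}$, while $W=1-iv/\sigma+O(v^2)$. Its phase thus changes at first order, but its modulus only at order $2n$. This shows in particular that the power in Eq.~(\ref{rigid}) is sharp.

Take $\psi=W(\rho\tau h)+t\tilde b/2$ with $\rho>0$. Then $q-t\tilde b=(\rho\tau h)^{2n}+O(\tau^{4n})$, and the right side of Eq.~(\ref{master}) is
\begin{equation}
\tau^{4n}\Big[\tfrac12\rho^{4n}{\cal K}(h^{2n})-\frac{\rho^2}{\sigma^2}|L(h)|+o(1)\Big].
\nonumber
\end{equation}
For small fixed $\rho$ this is negative and of order $\tau^{4n}$.

For a minimizer, $q\to0$, and Eq.~(\ref{rigid}) gives $|L(\psi)|=O(\|q\|^{1/n})$. The functions $q$ lie in a finite-dimensional space, so ${\cal K}(q)\asymp\|q\|^2$. The negativity of Eq.~(\ref{master}) therefore implies $\|q\|^2=O(t^2+|t|\,\|q\|^{1/n})$, that is,
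\begin{equation}
\|q\|=O(\tau^{2n}).
\label{qbound}
\end{equation}
By Eq.~(\ref{rigid}), $\psi$ then varies over the sphere by $O(\tau)$, and Eq.~(\ref{master}) gives $f_{\rm reg}-f=O(\tau^{4n})$. Conversely, the minimizer must do at least as well as the trial state. Since ${\cal K}\ge0$, this forces $|L(\psi)|$ to be at least of order $\tau^2$, so $\psi$ varies by at least order $\tau$. Its modulus varies only by $O(\tau^{2n})$, and the variation must be in the phase. This establishes Eq.~(\ref{exponents}).

To find the amplitudes in the axial space, we write
\begin{equation}
\psi=\psi(0)\prod_{j=1}^n(1-\alpha_ju),\qquad q=\sum_{k=0}^{2n}q_ku^k.
\nonumber
\end{equation}
The $2n$ numbers $\alpha_j/\tau$ and $\alpha_j^*/\tau$ are the roots of
\begin{equation}
z^{2n}+\sum_{k=1}^{2n}\frac{q_k\tau^{-k}}{1+q_0}\,z^{2n-k}=0.
\label{roots}
\end{equation}
By Eq.~(\ref{qbound}), all terms with $k<2n$ vanish as $t\to0$. Because $q_{2n}\ge0$, every sequence of minimizers has a subsequence on which $q_{2n}/\tau^{2n}\to\rho^{2n}$ for some $\rho\ge0$. The limiting equation is $z^{2n}+\rho^{2n}=0$. After passing to a further subsequence and relabeling, each $\alpha_j/\tau$ therefore tends to $\rho\omega_j$ or $\rho\omega_j^*$.

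We have $\sum_j{\rm Re}\,\omega_j=0$, ${\rm Im}\,\omega_j>0$, and $\sum_j{\rm Im}\,\omega_j=1/\sigma$. Hence $Z=\lim\sum_j\alpha_j/\tau$ is purely imaginary and
\begin{equation}
|Z|\le\rho/\sigma.
\label{Z}
\end{equation}
For $\rho>0$, equality holds exactly when all roots are taken from the same half plane. Moreover $\psi/\psi(0)=1-\tau Zu+o(\tau)$, so that $L(\psi)=\tau^2|Z|^2L(u)+o(\tau^2)$.

Since $\tilde b$ has degree at most $n$, we can decompose $q-t\tilde b=q_{2n}\hat P+q_\perp$. The remainder $q_\perp$ has degree below $2n$ and is orthogonal to $\hat P$. Equation (\ref{master}) now gives
\begin{align}
\frac{f-f_{\rm reg}}{s_0\tau^{4n}}\ge{}&\frac\chi2\langle\hat P^2\rangle\rho^{4n}-|L(u)|\,|Z|^2\nonumber\\
&+\frac{\chi\langle q_\perp^2\rangle}{2\tau^{4n}}+o(1).
\label{lower}
\end{align}

This bound is attained, with $q_\perp=0$ and equality in Eq.~(\ref{Z}), for every $\rho>0$. To see this, prescribe $q=t\tilde b+(\rho\tau)^{2n}\hat P$. For small $t$, Eq.~(\ref{roots}) shows that $1+q$ has $n$ pairs of nonreal zeros. It is therefore $|\psi|^2$ for a polynomial $\psi$ of degree $n$ with all $\alpha_j$ in the upper half plane. The $\chi'$ term drops out because $\langle\hat P\rangle=0$.

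A minimizer must consequently have $q_\perp=o(\tau^{2n})$ and $|Z|=\rho/\sigma$, and $\rho$ must minimize $\frac12\chi\langle\hat P^2\rangle\rho^{4n}-|L(u)|\rho^2/\sigma^2$. This function has a unique minimum, at
\begin{equation}
\rho^{4n-2}=\frac{|L(u)|}{n\chi\langle\hat P^2\rangle\sigma^2}.
\nonumber
\end{equation}
All subsequences thus have the same $\rho$. With $\Theta=\tau\rho/\sigma+o(\tau)$, we obtain Eqs.~(\ref{phase})--(\ref{energy}), which completes the proof of (B).

In effect, the Landau potential for $\Theta$ begins with $-t\Theta^2$ and $\Theta^{2l_{\max}}$. The intermediate powers are absent because the higher partial waves adjust to keep the modulus flat. Neither (A) nor (B) requires the scattering lengths to diverge. If ${\cal A}^{-1}=a^{-1}+tC$ and the $s$-wave gas with scattering length $a$ is superfluid, the same proofs apply with $F$ replaced by $F-s/a$.

{\em Minimal model and molecular limit}. --- At $T=0$ the constant $\chi$ is explicit. The integral for $F$ gives $F(\lambda^2s,\lambda\mu)=\lambda^{5/2}F(s,\mu)$ and $F_{\mu\mu}=-4sF_{ss}$. Eliminating the $\mu$ derivatives leaves
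\begin{equation}
4s(s+\mu^2)F_{ss}-4sF_s+\tfrac{15}4F=0.
\label{ode}
\end{equation}
At $(s_0,\mu_0)$ we have $F_s=0$ and $F=-2\mu_0\nu/5$, so
\begin{equation}
\chi=\frac{\mu_0}{\pi(s_0+\mu_0^2)}\simeq0.229.
\end{equation}
Equation (\ref{amplitude}) then becomes $\Theta\simeq8.2\,(t\Lambda)^{1/2}$ for $l_{\max}=2$ and $\Theta\simeq7.1\,(t\Lambda)^{1/6}$ for $l_{\max}=4$. The latter expression reaches order one already at $t\Lambda\sim10^{-5}$. With three channels the transition is thus continuous but very abrupt, and its asymptotic region is correspondingly narrow.

For the minimal model (\ref{minimal}), Eq.~(\ref{Lambda}) gives
\begin{equation}
\Lambda=y_c-y,\qquad y_c=2\sqrt5/7.
\end{equation}
Close to the resonance, TRS is therefore broken only for $a_{02}>0$ if $y<y_c$, and only for $a_{02}<0$ if $y>y_c$. At any $T$ in the superfluid range, the onset is
\begin{equation}
\Theta^2\simeq\frac{245}{16\chi}\,\frac{y_c-y}{k_Fa_{02}}.
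\end{equation}
A sweep at fixed $a_{00}$ corresponds to $y\to0$. For such sweeps Ref.~\cite{mulkerin} found a nontrivial relative phase only at $a_{02}>0$, in agreement with this rule.

At $y=y_c$ the form $L$ vanishes, and we must go to the next order. Now $b=-e_2$ and ${\cal S}=\Pi(r-tb)\Pi$. For a real minimizer, $\zeta=-te_2/\kappa+O(t^2)$. The gap equation is $\Pi[(r-tb)(1+\zeta)]=0$, which gives $\Pi(r-tb)=O(t^3)$. The rest of $r-tb$ comes from the $\zeta^2$ term of Eq.~(\ref{r}). Using Eq.~(\ref{e2}), we obtain
\begin{equation}
\langle e_2{\cal S}e_2\rangle=\frac{18}{49}\frac{\kappa_2}{\kappa^2}\,t^2+O(t^3).
\end{equation}
At $T=0$, differentiating Eq.~(\ref{ode}) gives $sF_{sss}=-F_{ss}$ at $(s_0,\mu_0)$. Hence $\kappa_2=2sF_{ss}+4s^2F_{sss}\to-2\chi<0$, and test (i) fails for both signs of $t$. {\em The ground state of the minimal model therefore breaks TRS next to the resonance for every $y$.}

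We next take $T=0$ and $|t|\to\infty$, for general $V$ and fixed $C$. Suppose that the largest eigenvalue $\beta$ of $tC$ is positive and simple, with normalized eigenfunction $w$. Let $\beta'$ be the next eigenvalue. For $\mu<0$, $g$ is smooth down to $s=0$ and $g(s,\mu)\ge g(0,\mu)=\sqrt{-\mu}$.

Put $\Delta=\beta^2\sqrt\eta\,\varphi$ with $\langle\varphi^2\rangle=1$, and $\mu=\beta^2\bar\mu$. The gap equation becomes $\Pi[g(\eta\varphi^2,\bar\mu)\varphi]=(tC/\beta)\varphi$, which does not depend on $|t|$. At $\eta=0$ it is solved by $\bar\mu=-1$ and $\varphi=w$. Its linearization there, $(1-tC/\beta)\delta\varphi-w\,\delta\bar\mu/2$ with $\delta\varphi\perp w$, is invertible. The implicit function theorem thus gives a real solution for small $\eta$. The density equation, $\beta^3[\eta/2+O(\eta^2)]=\nu$, selects such an $\eta$ when $\beta$ is large.

On this solution $r\ge\beta[1+O(\beta^{-3})]>\beta'$, so ${\cal S}$ is positive on the complement of $w$. By test (ii), it is the unique ground state up to a phase. It is the real condensate of the most deeply bound molecule, whose binding energy is $2\beta^2$. A broken phase that starts at the resonance on this side must therefore end at a finite detuning. In the minimal model $\det C=-1$, and this argument yields the two condensates of Ref.~\cite{shi}.

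We remark that a spin-polarized gas behaves differently. Let $V$ contain all odd $l\le l_{\max}$ and all $m$. The functional is again Eq.~(\ref{f}), up to an overall factor. At $T=t=0$ the Cooper instability excludes $\Delta=0$. If a real $\varphi\neq0$ were a minimizer, $\varphi^2$ would be nonconstant, and some rotated copy $\varphi'$ would have $\varphi'^2\ne\varphi^2$. By strict convexity of $G$, the state $(\varphi+i\varphi')/\sqrt2$ would have lower energy. Hence TRS is broken at the resonance itself, as for the single odd waves of Ref.~\cite{ho}. It is also broken on both sides nearby, since a limit of real minimizers would be a real minimizer.

{\em Experimental detection}. --- Momentum-resolved rf spectroscopy~\cite{stewart} measures the quasiparticle energy. For $\mu>0$, its minimum along a direction $\hat{\mathbf k}$ is $|\Delta(\hat{\mathbf k})|$. This probe does not see the phase directly, but Eq.~(\ref{modulus}) ties the phase to the modulus. In the broken axial phase of result (B), $|\Delta|^2$ contains the harmonic $P_{2l_{\max}}(\cos\theta)$ with coefficient
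\begin{equation}
s_0c_n(\sigma\Theta)^{2n}\propto|t|^{l_{\max}/(2l_{\max}-2)}.
\end{equation}
This harmonic lies outside the space of resonant channels. In a real state it arises only from $\zeta^2$ and is $O(t^2)$. For the minimal model with $y\neq y_c$, the $P_4$ component of the squared gap is thus linear in the detuning on the broken side and quadratic on the other. The resulting kink locates the transition and measures $\Theta$.

{\em Conclusions}. --- We have determined the equilibrium state of a dipolar Fermi gas near an MCR for any number of even partial waves that includes the $s$ wave. The state on resonance is isotropic. Generically it borders a phase with broken TRS, on the side or sides selected by $L$. When the $d$ wave drives this instability, the exponents are fixed by $l_{\max}$ alone, so the two-channel truncation does not capture the onset once higher waves are resonant. We have not determined the exponent on a side where only harmonics with $l\ge4$ make $tL$ positive. The results are exact within homogeneous mean-field theory for the separable interaction. They do not include fluctuations or singlet-triplet mixing, and they do not decide which microscopic potentials realize a resonance of several eigenchannels rather than the single one of Ref.~\cite{qi}.

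\end{document}
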